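\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\la}{la}

\title{A short proof of the logarithmic bound for linear arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linear arboricity of a graph is the least number of linear forests that partition its edges. It is conjectured to be at most $\ceil{(\Delta+1)/2}$ for graphs of maximum degree $\Delta$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser proved the upper bound $\Delta/2+\cO(\log n)$ for graphs on $n$ vertices. We give a short, self-contained, and deterministic proof of their theorem. We show that in every graph, removing a suitable linear forest halves an explicit function of the degree sequence. This linear forest is found by P\'osa rotations that push its endpoints towards vertices of low degree.
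\end{abstract}

\section{Introduction}

Can an odd number of children dance several rounds in a ring so that every two of them hold hands exactly once? Lucas \cite{Luc} recorded this puzzle together with Walecki's solution, a decomposition of the complete graph into Hamilton cycles. A general graph need not contain any long cycle or path. One can still ask to split its edges into few collections of vertex-disjoint paths, and the expectation is that the maximum degree determines almost exactly how many are needed.

\subsection{The Linear Arboricity Conjecture}

A graph whose components are paths is called a \emph{linear forest}. The least number of linear forests that partition the edges of a graph $G$ is its \emph{linear arboricity} $\la(G)$, a parameter introduced by Harary \cite{Har}. A vertex of degree $\Delta$ forces $\la(G)\ge\Delta/2$, and Akiyama, Exoo, and Harary \cite{AEH} conjectured that this is nearly the truth.

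\begin{conjecture}[Linear Arboricity Conjecture]
If $G$ has maximum degree $\Delta$, then $\la(G)\le\ceil{(\Delta+1)/2}$.
\end{conjecture}

Alon \cite{Alo} showed that $\la(G)\le\Delta/2+o(\Delta)$. After improvements by Alon and Spencer \cite{AS} and by Ferber, Fox, and Jain \cite{FFJ}, Lang and Postle \cite{LP} reduced the error term to $\cO(\sqrt{\Delta}\log^4\Delta)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDG} then obtained the error term $\cO(\log n)$ for graphs on $n$ vertices. The purpose of this paper is to give a simple proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
If $G$ has $n$ vertices and maximum degree $\Delta$, then $\la(G)\le\Delta/2+13\log_2 n+40$.
\end{theorem}

Very recently, Chen, Folz, and Shan \cite{CFS} announced a proof of the conjecture for all sufficiently large $\Delta$, which would give a constant error term.\footnote{We use nothing from \cite{CFS}. Its full text was not available to us, so the comparison of proofs in Section~\ref{ssec:techniques} is with \cite{CDG} and \cite{LG}.} Our contribution is therefore the proof and not the bound.

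\subsection{Spanning linear forests with few paths}

A closely related problem is to find a single spanning linear forest with few paths. For $d$-regular graphs on $n$ vertices, Magnant and Martin \cite{MM} conjectured that $n/(d+1)$ paths suffice, and Feige and Fuchs \cite{FF} conjectured the weaker bound $\cO(n/d)$. Christoph et al.\ \cite{CDG} proved the bound $2n/(d+1)$, and Liu and Gao \cite{LG} have since refined their method to obtain $n/(d+1)$. Our key lemma gives a worse constant than either paper, but it does not require regularity.

\begin{theorem}\label{thm:paths}
If $G$ has $n$ vertices, minimum degree $\delta\ge1$, and average degree $d$, then some spanning linear forest of $G$ has at most $(d-\delta+4)\cdot n/\delta$ paths.
\end{theorem}

\subsection{Proof techniques}\label{ssec:techniques}

A rotation exchanges one edge of a linear forest for another and thereby moves a single endpoint. Rotations of paths are best known from the work of P\'osa \cite{Pos}. The proof in \cite{CDG} applies them to many endpoints at once, and it has two stages.

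The first stage shows that in a $d$-regular graph, any $\ell$ endpoints of a linear forest with the fewest paths can together reach $\Omega(\ell\cdot d)$ vertices. The main difficulty is to control the edges inside the set of reachable vertices. In \cite{CDG} this takes an auxiliary process that fixes all endpoints in turn, followed by a case analysis. In \cite{LG} it takes a stronger induction hypothesis with a second inequality that ranges over auxiliary vertex sets. The second stage of \cite{CDG} recursively constructs a random linear forest in which no vertex is likely to be an endpoint. Such forests are removed one at a time, and after each removal the graph is made regular again with the help of a $2$-factor. A Chernoff bound and Vizing's theorem finish the proof.

We shorten the first stage and replace the second by a recurrence. Our key lemma, Lemma~\ref{lem:key}, says the following.
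\begin{quote}
Let $S$ be a set of vertices of degree at least $2k$ in any graph, and rotate as many endpoints as possible out of $S$. Then at most $(4\abs{S}+x_k)/k$ endpoints remain in $S$, where $x_k$ is the total amount by which the degrees of the graph exceed $2k$.
\end{quote}
The edges inside $S$ are handled one at a time, by fixing just the two vertices of an edge. Moreover, the quantity $x_k$ that appears in the lemma is exactly the quantity that we want to reduce. So one linear forest gives a linear recurrence for the numbers $x_k$, and a weighted sum of them halves at every step. There is no randomness, no regularisation, and no appeal to any outside theorem.

Several ingredients come from earlier work. Rotating some endpoints of a linear forest while others stay fixed, the induction this allows, and the plan of removing linear forests one at a time are due to Christoph et al. Our Lemma~\ref{lem:local} and our double count are versions of \cite[Lemmas 2.4--2.6]{CDG}, and Claim~1 below is a relative of P\'osa's lemma. Fixing all endpoints in a closed neighbourhood, as we do in Claim~2, appears in \cite[Lemma 4.1]{LG}. The use of an exponential potential in place of a union bound goes back to Erd\H{o}s and Selfridge \cite{ES}.

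All graphs are finite and simple, and from now on a linear forest of $G$ contains every vertex of $G$. For a graph $H$, we write $N_H(u)$ for the set of neighbours of $u$, $d_H(u)$ for its degree, and $d_H(u,S)\coloneqq\abs{N_H(u)\cap S}$.

\section{Linear forests with few endpoints in a given set}\label{sec:endpoints}

In this section, we bound the number of endpoints that cannot be rotated out of a set of vertices of large degree. As in \cite{CDG}, a linear forest $F$ of $G$ is \emph{minimum} if it has as few paths as possible, or equivalently as many edges as possible. An \emph{endpoint} of $F$ is a vertex of degree at most one in $F$. For $S\subseteq V(G)$, let
\[
  \ell_F(S)\coloneqq\sum_{v\in S}\bigl(2-d_F(v)\bigr).
\]
This is the number of endpoints in $S$, with isolated vertices counted twice.

\begin{definition}
Let $F$ be a minimum linear forest of $G$, let $uw\in E(F)$, and let $uv\in E(G)\setminus E(F)$. If $F-uw+uv$ is a linear forest, then passing from $F$ to $F-uw+uv$ is a \emph{rotation from $v$ to $w$}.
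\end{definition}

The new linear forest is again minimum. It has one endpoint fewer at $v$ and one more at $w$, and all other degrees are unchanged.

\begin{definition}
Let $S\subseteq V(G)$. An \emph{$S$-rotation} is a rotation from a vertex of $S$ to any vertex. A linear forest $F$ is \emph{$S$-stable} if it is minimum and no sequence of $S$-rotations starting at $F$ decreases the number of endpoints in $S$.
\end{definition}

For $k>0$, we measure how far the degrees of $G$ exceed $2k$ by
\[
  x_k(G)\coloneqq\sum_{v\in V(G)}\bigl(d_G(v)-2k\bigr)^+,\qquad\text{where } t^+\coloneqq\max\{t,0\}.
\]
We can now state the key lemma.

\begin{lemma}\label{lem:key}
Let $k>0$, and let $S$ be a set of vertices of degree at least $2k$ in a graph $G$. Then every $S$-stable linear forest $F$ of $G$ satisfies
\[
  k\cdot\ell_F(S)\le4\abs{S}+x_k(G).
\]
\end{lemma}

The case $S=V(G)$ gives our bound on the number of paths.

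\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Take a minimum linear forest, say with $p$ paths. It is $V(G)$-stable, because rotations preserve the total number of endpoints. Lemma~\ref{lem:key} with $k=\delta/2$ gives $\delta p\le4n+(d-\delta)n$.
\end{proof}

The proof of Lemma~\ref{lem:key} uses two observations.
\begin{enumerate}[label=(R\arabic*)]
\item\label{obs:reach} Every minimum linear forest can be made $S$-stable by $S$-rotations. Indeed, among the linear forests that can be reached, take one with the fewest endpoints in $S$.
\item\label{obs:keep} Let $F$ be $S$-stable, and let $F'$ arise from $F$ by a rotation from $v\in S$ to $w$. Then $w\in S$, so $\ell_{F'}(S)=\ell_F(S)$ and $F'$ is $S$-stable. Moreover, $d_{F'}(z,S)\le d_F(z,S)$ for every vertex $z\ne v$, since the only such vertex that gains a neighbour gains $v$ and loses $w\in S$.
\end{enumerate}

We also need one local fact. It is the only place where we have to avoid creating a cycle.

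\begin{lemma}\label{lem:local}
If $F$ is $S$-stable and $u$ is a vertex with $d_F(u,S)\le1$, then $\ell_F(N_G(u)\cap S)\le d_F(u,S)$.
\end{lemma}

\begin{proof}
First, suppose that $d_F(u,S)=0$ and that $v\in N_G(u)\cap S$ is an endpoint. Then $uv\notin E(F)$. As $F$ is minimum, $F+uv$ contains a cycle or has degree three at $u$. Delete an edge $uw$ of $F$, choosing it on the cycle if there is one. This is a rotation from $v\in S$ to $w\notin S$, contradicting stability.

Next, suppose that $d_F(u,S)=1$ and $\ell_F(N_G(u)\cap S)\ge2$. Delete from $F$ the edge $uw$ with $w\notin S$, if there is one. Now $u$ has degree one, and its path has only one other endpoint. So some endpoint $v\in N_G(u)\cap S$ lies on a different path, and adding $uv$ gives a linear forest. If no edge was deleted, this contradicts the minimality of $F$. Otherwise, we have again rotated from $v\in S$ to $w\notin S$.
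\end{proof}

The idea for the key lemma is that in a smallest counterexample, every nonempty subset of $S$ can be made to hold more than its share of the endpoints. We apply this to edges and to closed neighbourhoods, and then we count the edges at $S$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $G$ and $k$, and suppose that $S$ is a smallest set for which the lemma fails. Call a linear forest $F$ \emph{bad} if it is $S$-stable and $k\cdot\ell_F(S)>4\abs{S}+x_k(G)$. For every bad $F$ and every nonempty $T\subseteq S$, there is a bad $F'$ such that
\begin{equation}\label{eq:push}
  k\cdot\ell_{F'}(T)>4\abs{T}
  \qquad\text{and}\qquad
  d_{F'}(z,S)\le d_F(z,S)\ \text{ for all } z\notin S\setminus T.
\end{equation}
Indeed, by \ref{obs:reach} we can use $(S\setminus T)$-rotations to turn $F$ into an $(S\setminus T)$-stable linear forest $F'$. By \ref{obs:keep}, $F'$ is bad and satisfies the second inequality. The choice of $S$ gives $k\cdot\ell_{F'}(S\setminus T)\le4\abs{S\setminus T}+x_k(G)$, and the first inequality follows by subtraction.

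Now fix a bad linear forest $F$.

\textbf{Claim 1.} \emph{If $uv\in E(G)$, $v\in S$, and $d_F(u,S)=0$, then $u\in S$ and $d_F(v,S)\ge1$.}

Apply \eqref{eq:push} with $T=\{u,v\}\cap S$. Then $F'$ has an endpoint in $T$. Since $d_{F'}(u,S)=0$, Lemma~\ref{lem:local} shows that this endpoint is not $v$. So $u$ lies in $S$ and is an endpoint of $F'$. Lemma~\ref{lem:local} applied to $v$ now gives $1\le d_{F'}(v,S)\le d_F(v,S)$, which proves the claim.

\textbf{Claim 2.} \emph{If $d_F(u,S)\le1$ or $u\in S$, then $d_G(u,S)\le k/2$.}

If $u\in S$, then \eqref{eq:push} with $T=\{u\}$ gives a bad linear forest in which $u$ is an endpoint. So in both cases there is a bad linear forest in which $u$ has at most one neighbour in $S$. Apply \eqref{eq:push} to this forest with $T=(N_G(u)\cup\{u\})\cap S$, which we may assume to be nonempty. Then $d_{F'}(u,S)\le1$, and Lemma~\ref{lem:local} gives
\[
  \ell_{F'}(T)\le d_{F'}(u,S)+\bigl(2-d_{F'}(u)\bigr)\le2.
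\]
Hence $4\abs{T}<2k$, which proves the claim.

There are at least $2k\abs{S}$ ordered pairs $(u,v)$ with $uv\in E(G)$ and $v\in S$. Charge such a pair to $u$ if $d_F(u,S)\ge1$, and to $v$ otherwise. By Claim~1, whenever a pair is charged to a vertex $z$, we have $d_F(z,S)\ge1$ and the other vertex of the pair lies in $N_G(z)\cap S$.

Let $z$ be a vertex that receives some charge. If $d_F(z,S)=1$ or $z\in S$, then $z$ receives at most $2d_G(z,S)\le k$ pairs by Claim~2. Otherwise, $d_F(z,S)=2$ and $z$ only occurs as the first vertex of a pair, so it receives at most $d_G(z)$ pairs. In both cases, $z$ receives at most $k\cdot d_F(z,S)+(d_G(z)-2k)^+$ pairs. Since $\sum_{z\in V(G)}d_F(z,S)=\sum_{v\in S}d_F(v)=2\abs{S}-\ell_F(S)$, summing over $z$ gives
\[
  2k\abs{S}\le k\bigl(2\abs{S}-\ell_F(S)\bigr)+x_k(G).
\]
Thus $k\cdot\ell_F(S)\le x_k(G)$, contradicting that $F$ is bad.
\end{proof}

\section{Linear arboricity by halving a potential}\label{sec:arboricity}

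We now deduce Theorem~\ref{thm:main}. Write $G-F$ for the graph obtained from $G$ by deleting the edges of $F$. If a linear forest $F$ had no endpoints, every degree would drop by two, and we would have $x_k(G-F)=x_{k+1}(G)$. The key lemma lets us achieve this up to an error of $5x_k(G)/k$, for all positive integers $k$ at once. To absorb these errors, define the \emph{potential}
\[
  \Phi(G)\coloneqq\sum_{k=1}^{\infty}c_k\cdot x_k(G),\qquad\text{where } c_k\coloneqq2^k\binom{k}{10}.
\]
Only finitely many terms are nonzero, so $\Phi(G)$ is a nonnegative integer. We have $c_0=\dots=c_9=0$, and the identity $k\binom{k-1}{10}=(k-10)\binom{k}{10}$ shows that
\begin{equation}\label{eq:weights}
  c_{k-1}+\frac{5}{k}\cdot c_k=\frac{c_k}{2}\qquad\text{for all } k\ge1.
\end{equation}

\begin{lemma}\label{lem:halve}
Every graph $G$ has a linear forest $F$ with $\Phi(G-F)\le\Phi(G)/2$.
\end{lemma}

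\begin{proof}
Let $S_k\coloneqq\{v\in V(G):d_G(v)>2k\}$. The sets $S_1\supseteq S_2\supseteq\cdots$ are eventually empty. Start with a minimum linear forest, and for $k=1,2,\dots$ in turn use \ref{obs:reach} to make it $S_k$-stable. An $S_k$-rotation is an $S_j$-rotation for every $j<k$, so by \ref{obs:keep} the final linear forest $F$ is $S_k$-stable for all $k$. As $\abs{S_k}\le x_k(G)$, Lemma~\ref{lem:key} gives $\ell_F(S_k)\le5x_k(G)/k$.

Only vertices $v\in S_k$ contribute to $x_k(G-F)$, and each contributes at most $(d_G(v)-2k-2)^++(2-d_F(v))$. Therefore,
\[
  x_k(G-F)\le x_{k+1}(G)+\ell_F(S_k)\le x_{k+1}(G)+\frac{5}{k}\cdot x_k(G).
\]
Multiplying by $c_k$, summing over $k$, and using \eqref{eq:weights}, we get
\[
  \Phi(G-F)\le\sum_{k=1}^{\infty}\Bigl(c_{k-1}+\frac{5}{k}\cdot c_k\Bigr)x_k(G)=\frac{\Phi(G)}{2}.\qedhere
\]
\end{proof}

It remains to apply this lemma until the potential vanishes.

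\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $x_k(G)=0$ for $k\ge\Delta/2$. So the sum defining $\Phi(G)$ has fewer than $n$ nonzero terms, and in each of them $c_k\le2^{\Delta/2}n^{10}$ and $x_k(G)\le n^2$. Hence $\Phi(G)<2^{\Delta/2}n^{13}$.

Remove $m\coloneqq\ceil{\Delta/2+13\log_2n}$ linear forests one after another using Lemma~\ref{lem:halve}. The remaining graph $H$ has $\Phi(H)<1$, and so $\Phi(H)=0$. In particular, $x_{10}(H)=0$, which means that $H$ has maximum degree at most $20$. Each edge of $H$ meets at most $38$ others, so a greedy colouring splits $H$ into at most $39$ matchings. Thus $\la(G)\le m+39\le\Delta/2+13\log_2n+40$.
\end{proof}

\section{Open problems}

The dependence on $n$ in Theorem~\ref{thm:main} arises because the potential is a sum over all vertices. In view of \cite{CFS}, it is natural to ask whether rotations alone can avoid this loss.

\begin{problem}
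Is there a comparably short proof that $\la(G)\le\Delta/2+\cO(\log\Delta)$?
\end{problem}

Although our proof is deterministic, it does not give an efficient algorithm, since it starts from a minimum linear forest and considers arbitrarily long sequences of rotations. Christoph et al.\ \cite{CDG} asked for an efficient way to find a linear forest with $\cO(n/d)$ paths in a $d$-regular graph. A positive answer to the following related question would make Theorem~\ref{thm:main} algorithmic.

\begin{problem}
Can a linear forest as in Lemma~\ref{lem:halve} be found in polynomial time?
\end{problem}

\end{document}
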